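# Two-sided bounds on the flip rate of the double pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux through a dividing surface counts every crossing, whether or not the arm goes on to complete a flip. By itself it therefore bounds the flip rate only from above. We derive a matching lower bound for the double pendulum. Both bounds are one-dimensional integrals along one explicit curve, and they hold for either arm, all masses and lengths, and every energy. No periodic orbit, no-recrossing hypothesis or ergodic assumption is used.

For the outer arm of the equal-mass, equal-arm pendulum, we prove that the resulting formula gives the microcanonical rate of completed flips to within 1% throughout the range $2<E\le6$ studied by Haham and Kol, and to within 3% at every higher energy. We also determine the exact high-energy asymptotics, both for the ensemble and for individual trajectories.

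## I. Introduction

An arm of a double pendulum that reaches the top may fall on the far side, or it may turn back. A theory of the flip rate has to tell these outcomes apart without following the chaotic motion.

Haham and Kol [1] predicted the mean flip rate of the equal-mass, equal-arm ("egalitarian") pendulum for $2\le E\le6$. They define a flip as a crossing of a numerically computed periodic orbit, the saddle orbit, and divide the associated flux by the phase volume. Their simulated ensemble crossing rates agree with this prediction to within 1%. The identification of crossings with flips is supported by an observed gap in the crossing times.

This leaves a question: how often does the arm actually go over the top and down the other side? We answer it with an explicit formula and a proven error bound, including at energies above $E=6$, where the construction of [1] stops.

Section II introduces a field of geodesics of the gravity-free pendulum. Section III defines completed flips and compares their number with a signed count of crossings. Section IV averages this comparison to obtain the bounds. Section V gives their accuracy and the high-energy limit, and Sec. VI discusses their scope. The appendices contain the supporting derivations. No simulations are used.

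The upper bound is the variational principle of transition state theory [2,3]. Conditions for that theory to be exact were given in [4]. The closest earlier lower bound is that of Pollak, Child and Pechukas [5], which requires the periodic orbit dividing surfaces of the system to be found. Counting transitions between separated sets follows [6]. Our argument borrows the idea of a calibration [7] and the tangency test used for isolating blocks [8]. To our knowledge, combining them into a lower bound on a transition rate is new.

Related work on the double pendulum treats transport near the saddles [9], finite-time certificates that no flip occurs [10], and numerical continuation of periodic orbits [11].

*Notation.* We write $x_+=\max(x,0)$. The microcanonical average is $\langle\cdot\rangle$, a dot between vectors is the inner product of the kinetic metric, and a prime is $d/d\delta$.

## II. The double pendulum

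### A. Formulation

Measure the angles $\theta_1,\theta_2$ from the downward vertical, and choose units with $L_1=g=1$. Put

$$x=\theta_1,\quad y=\theta_2-\pi,\quad \delta=x-y,\quad c=\cos\delta,\quad s=\sin\delta .$$

With $\alpha=m_1+m_2$, $\beta=m_2L_2$ and $\gamma=m_2L_2^2$, the kinetic and potential energies are

$$2T=\alpha\dot x^2-2\beta c\,\dot x\dot y+\gamma\dot y^2,\qquad V=\alpha(1-\cos x)+\beta(1+\cos y).\tag{1}$$

Note that $\alpha\gamma>\beta^2$. The form $2T$ defines the kinetic metric, whose line element we denote by $dl$. We also need

$$D=\alpha\gamma-\beta^2c^2,\qquad I=\alpha+\gamma-2\beta c,\qquad K=E-V .$$

At energy $E$ the speed is $\sqrt{2K}$. If $\chi$ is the direction of the velocity in an orthonormal frame, the invariant microcanonical probability measure is

$$\frac{\sqrt D\,dx\,dy\,d\chi}{\Omega(E)},\qquad \Omega(E)=2\pi\int_{V<E}\sqrt D\,dx\,dy .\tag{2}$$

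### B. A field of geodesics

Fix a constant $j$ with $j^2<\alpha+\gamma-2\beta$, and define

$$h=\sqrt{I-j^2},\qquad b=\frac{h\sqrt D-(\gamma-\beta c)j}{I},\qquad a=j+b .\tag{3}$$

Thus $a$ is the larger root of

$$\gamma a^2-2\beta c\,ab+\alpha b^2=D,\qquad b=a-j.\tag{4}$$

The one-form

$$\vartheta=a\,dx-b\,dy=j\,dx+b(\delta)\,d\delta\tag{5}$$

is closed, and (4) says that it has unit norm. Its dual vector field $\mathbf e$ therefore satisfies $\nabla_{\mathbf e}\mathbf e=\frac12\nabla|\mathbf e|^2=0$. The integral curves of $\mathbf e$ are unit-speed motions of the gravity-free pendulum with angular momentum $j$. The unit normal $\mathbf n=(b,a)/\sqrt D$ is parallel along them.

Now restore gravity. Let $\mathbf v$ be the velocity of a trajectory and let $w=\mathbf v\cdot\mathbf n$. Newton's equation gives $\dot w=-dV(\mathbf n)+\mathbf v\cdot\nabla_{\mathbf v}\mathbf n$. When $w=0$, the velocity is a multiple of $\mathbf e$ and the last term vanishes. Hence

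$$\boxed{\,w=0\quad\Longrightarrow\quad \sqrt D\,\dot w=\beta a\sin y-\alpha b\sin x\,}\tag{6}$$

The right-hand side does not depend on the speed. This is why a single construction works at all energies.

## III. Completed flips and the ridge

### A. Flip criterion

For the chosen arm $i$, follow $\phi=\theta_i-\pi$ as a continuous real variable, and fix $0<A<\pi$. A *completed flip* is a passage of $\phi$ through an interval $[2\pi k-A,\,2\pi k+A]$, $k\in\mathbb Z$, from one endpoint to the other. For $A=\pi/2$, the arm travels over the top from one horizontal position to the opposite one.

Let $\mathcal N_A(\tau)$ be the number of completed flips during $[0,\tau]$, and define

$$R_A(E)=\lim_{\tau\to\infty}\frac{\langle\mathcal N_A(\tau)\rangle}{\tau}.\tag{7}$$

The count is superadditive in time and grows at most linearly, so the limit exists. By Kingman's theorem [12], almost every trajectory also has its own rate $r_A=\lim\mathcal N_A/\tau$, and $\langle r_A\rangle=R_A$.

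### B. The ridge

Call $j$ *admissible* if, for every $\delta$,

$$\alpha|b|<\beta a\quad\text{(arm 2)},\qquad\qquad \beta|a|<\alpha b\quad\text{(arm 1)}.\tag{8}$$

Appendix A shows that each arm has admissible values for all masses and lengths. For such a value, set

$$\begin{aligned}
\text{arm 2:}&\quad \rho=\frac{\alpha b}{\beta a},&\eta&=\phi+\arg(1-\rho e^{i\delta}),\\
\text{arm 1:}&\quad \rho=\frac{\beta a}{\alpha b},&\eta&=\phi+\arg(1-\rho e^{-i\delta}).
\end{aligned}$$

Since $|\rho|<1$, the principal argument is smooth and

$$|\eta-\phi|\le\phi_0:=\arcsin\max_\delta|\rho|<\pi/2.\tag{9}$$

The right-hand side of (6) equals $\operatorname{Im}[e^{iy}(\beta a-\alpha be^{i\delta})]$. For either arm this is a positive multiple of $\sin\eta$.

We call the closed curve $\eta\in2\pi\mathbb Z$ the *ridge*. It does not depend on $E$, and in general it is not an orbit. We parametrize it by $\delta$, writing $y=y_r(\delta)$ and $x=\delta+y_r(\delta)$.

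### C. Counting crossings

We discard trajectories that meet the ridge with $\dot\eta=0$ or $w=0$. These conditions define curves in the three-dimensional energy surface, so the discarded trajectories have measure zero. We also discard those that lie on the ridge at time $0$ or $\tau$.

Each remaining trajectory crosses the ridge finitely often during $[0,\tau]$. Let $C(\tau)$ be the number of crossings, and let $S(\tau)$ be the sum of $\operatorname{sgn}(w\dot\eta)$ over them.

**Lemma.** If $\phi_0<A<\pi-\phi_0$, then

$$S(\tau)-2\le\mathcal N_A(\tau)\le C(\tau).\tag{10}$$

*Proof.* By (9), every completed flip crosses the ridge. This gives the upper bound.

For the lower bound, consider a maximal time interval $(t_0,t_1)$ on which $w>0$, with $0<t_0<t_1<\tau$. Then $w$ vanishes at both ends, with $\dot w(t_0)\ge0\ge\dot w(t_1)$. By (6),

$$\sin\eta(t_0)\ge0\ge\sin\eta(t_1).\tag{11}$$

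The crossings of a given level $\eta=2\pi k$ during this interval contribute a total of $+1$, $0$ or $-1$ to $S$. The total is $+1$ only if $\eta(t_0)<2\pi k<\eta(t_1)$. In that case (11) forces

$$\eta(t_0)\le2\pi k-\pi,\qquad \eta(t_1)\ge2\pi k+\pi .$$

By (9), the interval then contains a completed flip at level $k$. Intervals with $w<0$ are treated in the same way, with the directions reversed.

Different intervals or different levels give different flips. For an interval cut off at $0$ or $\tau$, the argument can fail only for a level within $\pi$ of the value of $\eta$ at the cut. This loses at most one level at each end. ∎

## IV. Statistical bounds

The mean values of $S$ and $C$ are phase fluxes. In the coordinates $(\delta,\eta)$, where $\eta=y-y_r(\delta)$, the area element is $dx\,dy=d\delta\,d\eta$. Invariance of (2) therefore gives

$$\frac{\langle S\rangle}{\tau}=\frac1\Omega\int\!\sqrt D\,d\delta\int_0^{2\pi}\!\dot\eta\,\operatorname{sgn}w\;d\chi,\qquad
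\frac{\langle C\rangle}{\tau}=\frac1\Omega\int\!\sqrt D\,d\delta\int_0^{2\pi}\!|\dot\eta|\,d\chi ,$$

where $\delta$ runs over the part of the ridge with $K>0$.

Write $\mathbf v=\sqrt{2K}(\mathbf e\cos\chi+\mathbf n\sin\chi)$. The inner integrals are $4\sqrt{2K}\,d\eta(\mathbf n)$ and $4\sqrt{2K}\,|d\eta|$. Since $d\eta=-y_r'\,dx+(1+y_r')\,dy$, along the ridge we have

$$\sqrt D\,d\eta(\mathbf n)\,d\delta=(a+jy_r')\,d\delta=\vartheta,\qquad \sqrt D\,|d\eta|\,d\delta=dl .$$

Averaging (10), dividing by $\tau$ and letting $\tau\to\infty$ proves the following.

**Theorem 1.** For either arm, all positive masses and lengths, every $E>0$, every admissible $j$ and every $A\in(\phi_0,\pi-\phi_0)$,

$$\boxed{\ \frac{f_-(E)}{\Omega(E)}\le R_A(E)\le\frac{f_+(E)}{\Omega(E)},\qquad f_-=4\oint\sqrt{2K_+}\,\vartheta,\quad f_+=4\oint\sqrt{2K_+}\,dl\ }\tag{12}$$

Both integrals run along the ridge in the direction of increasing $\delta$. The choice $A=\pi/2$ is always allowed.

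If $\psi$ is the angle between the ridge and $\mathbf e$, then $\vartheta=\cos\psi\,dl$. The gap between the bounds is thus of second order in $\psi$.

*Other dividing curves.* Let $\Gamma$ be any smooth closed curve separating the two edges of the strip $|\phi|<A$. Every completed flip crosses it, so the same flux computation gives

$$f_-\le\Omega R_A\le f_\Gamma:=4\oint_\Gamma\sqrt{2K_+}\,dl .\tag{13}$$

For a saddle orbit, closed up through the forbidden region, $f_\Gamma$ is twice the action. This is the flux used in [1].

## V. Results

We now specialize to arm 2 of the egalitarian pendulum: $\alpha=2$, $\beta=\gamma=1$, $D=2-c^2$ and $I=3-2c$.

For $0<j<1$, Eq. (4) reads $Ib^2+2(1-c)jb=D-j^2>0$, so $b>0$. Also $a=\vartheta(\partial_x)\le|\partial_x|=\sqrt2$. Hence

$$0<\rho=2-2j/a\le2-\sqrt2\,j,$$

and every $j\in(1/\sqrt2,1)$ is admissible.

### A. An explicit rate with a proven error

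Take $j=\cos(\pi/8)$, which aligns $\mathbf e$ with the oscillatory mode at the saddle. Then $\phi_0<0.767<44^\circ$. With $h,a,b$ as in (3), define

$$N=2D-a^2,\qquad X=c(a^3-2j)-2ab^2 .$$

Appendix B shows that the ridge has tangent $\sigma\mathbf e+\nu\mathbf n$ and potential $V_r$, where

$$\nu=\frac{X}{N\sqrt D},\qquad \sigma=\frac{\sqrt D+j\nu}{h},\qquad V_r=3+\frac{a(1-2c)+2b(2-c)}{\sqrt N}.\tag{14}$$

The two fluxes are therefore integrals of algebraic functions of $\cos\delta$:

$$\boxed{\ f_-=8\int_0^\pi\!\sqrt{2(E-V_r)_+}\;\sigma\,d\delta,\qquad f_+=8\int_0^\pi\!\sqrt{2(E-V_r)_+}\,\sqrt{\sigma^2+\nu^2}\,d\delta\ }\tag{15}$$

As a single prediction we take the harmonic mean of the bounds,

$$\widehat R(E)=\frac{2f_-f_+}{(f_-+f_+)\,\Omega}.$$

**Theorem 2.** For every $A$ between $44^\circ$ and $136^\circ$, the following bounds hold.

| Energy range | $f_+/f_-$ is at most | Relative error of $\widehat R$ as a value of $R_A$ is at most |
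|---|---|---|
| $2<E\le5.5$ | 1.0112 | 0.56% |
| $2<E\le6$ | 1.02 | 1% |
| $2<E<\infty$ | 1.06 | 3% |

Moreover, $f_+/f_-=1+O\big((E-2)^2\big)$ as $E\to2^+$.

Appendix C proves the estimates on $f_+/f_-$. The last column then follows from Theorem 1, because $f_+/f_-\le\lambda$ implies $|\widehat R/R_A-1|\le(\lambda-1)/(\lambda+1)$.

### B. High energies and individual trajectories

At high energy a different choice of $j$ closes the remaining gap. There is a unique $j_*\in(1/\sqrt2,1)$ satisfying

$$\int_0^\pi\frac{j\sqrt D/h-(2-c)}{I}\,d\delta=0.\tag{16}$$

Let $\ell=\int_{-\pi}^{\pi}a\,d\delta$, evaluated at $j=j_*$.

For $E>6$, the measure (2) on positions and directions is independent of $E$. Given a position and a direction, let $\omega_0$ be the time average of $\dot\theta_2$ along the corresponding unit-speed gravity-free motion.

**Theorem 3.** As $E\to\infty$,

$$R_{\pi/2}=\frac{4\ell\sqrt{2E}}{\Omega}\,\big(1+O(E^{-1})\big),\qquad \left\langle\left|\frac{r_{\pi/2}}{\sqrt{2E}}-\frac{|\omega_0|}{2\pi}\right|\right\rangle\to0.\tag{17}$$

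The proof is in Appendix D. The quantity $|\omega_0|$ takes values near $0$ and near $1$ on sets of positive measure. Individual rates therefore do not concentrate at the ensemble mean in this limit, and the second relation in (17) replaces the ergodic approximation.

## VI. Summary and discussion

### Summary of results

*Bounds.* The rate of completed flips lies between two explicit integrals, for either arm, all masses and lengths, and all energies.

*Accuracy.* For the egalitarian outer arm, the bounds determine the rate to 1% on the whole range of [1] and to 3% beyond it. The relative gap can be made to vanish both at threshold and at infinite energy.

*Dependence on the criterion.* For $2<E\le6$, varying the required excursion from $44^\circ$ to $136^\circ$ changes the rate by at most 2%.

### Discussion

*Relation to the saddle orbit.* By (13), the infimum of the flux over dividing curves in the strip lies between $\Omega R_A$ and $f_+$. For $2<E\le6$ it therefore overcounts completed flips by at most 2%. Haham and Kol argue that the saddle orbit attains the minimal flux. We neither prove nor use that statement.

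*Why one curve suffices.* Reference [1] asks why the fixed curve $y=(2-\sqrt2)\sin x$ remains accurate far above the saddle energy. Our ridge is the closely related curve $\sin y=\rho\sin x$, with $\rho=2-\sqrt2$ at both $\delta=0$ and $\delta=\pi/2$. On the ridge, gravity acts along a gravity-free geodesic. If the ridge were tangent to these geodesics, it would be an orbit at every energy. Appendix C shows that the mismatch is below $9^\circ$ wherever $V_r\le5.5$, and it enters the flux quadratically. This proves that one fixed curve is nearly optimal at all energies. We have not certified the sine curve itself.

*Open questions.* The percentages are proved only for the egalitarian outer arm, and (12) may be less tight in other cases. The agreement of individual chaotic trajectories with the ensemble mean at intermediate energies, observed in [1], remains unproved.

## Appendix A: Existence of admissible fields

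Put $B_\pm=\beta a\pm\alpha b$. Condition (8) requires $B_+>0$, together with $B_->0$ for arm 2 or $B_-<0$ for arm 1.

Let $j_1=(\alpha-\beta)/\sqrt\alpha$. Since $\alpha\gamma>\beta^2$, we have $j_1^2<\alpha+\gamma-2\beta$. We first show that $B_+>0$ at $j=j_1$.

For $\delta\in[0,\pi]$, choose $u,v\ge0$ with $u+v=\delta$ and $\alpha(1-\cos u)=\beta(1-\cos v)$. The trial pair

$$\tilde a=\sqrt\alpha\cos u,\qquad \tilde b=\beta\cos v/\sqrt\alpha$$

satisfies $\tilde a-\tilde b=j_1$, and

$$\gamma\tilde a^2-2\beta c\,\tilde a\tilde b+\alpha\tilde b^2-D=(\beta c-\tilde a\tilde b)^2-(\alpha-\tilde a^2)(\gamma-\tilde b^2)=-(\alpha\gamma-\beta^2)\sin^2u .$$

Thus the larger root of (4) obeys $a\ge\tilde a$, and

$$B_+\ge\beta\sqrt\alpha\,(\cos u+\cos v)\ge0 .$$

The second inequality is strict for $\delta<\pi$. The first is strict for $\delta=\pi$, where $0<u<\pi$. By compactness, $B_+>0$ for all $j$ near $j_1$.

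Next, $a\le\sqrt\alpha$ and

$$B_-=\alpha(j-j_1)+(\alpha-\beta)(\sqrt\alpha-a).$$

If $\alpha\ge\beta$, any $j$ slightly above $j_1$ is admissible for arm 2. If $\alpha\le\beta$, any $j$ slightly below $j_1$ is admissible for arm 1.

Finally, $j=0$ gives $a=b>0$. This is admissible for arm 1 when $\alpha>\beta$, and for arm 2 when $\alpha<\beta$. All cases are covered. ∎

## Appendix B: Geometry of the egalitarian ridge

Equations (3) and (4) give

$$a^2-2abc+2b^2=D,\qquad h\sqrt D=(1-c)a+(2-c)b.\tag{B1}$$

The geodesic field is $\mathbf e=(q,z)/\sqrt D$, where $q=(a-cb)/\sqrt D>0$ and $z=(ca-2b)/\sqrt D$. Substituting (B1) yields

$$q^2=1-b^2,\quad z^2=2-a^2,\quad h=q-z,\quad c=ab+qz,\quad \sqrt D=aq-bz.\tag{B2}$$

Differentiating (B1) and $z^2=2-a^2$ gives

$$a'=b'=\frac{sqz}{h\sqrt D},\qquad z'=-\frac{saq}{h\sqrt D}.\tag{B3}$$

In particular, $z$ decreases strictly on $[0,\pi]$. These relations hold for all $0<j<1$.

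On the ridge, $|a-2be^{i\delta}|^2=N$ and

$$e^{iy}=\frac{a-2be^{-i\delta}}{\sqrt N},\qquad e^{ix}=\frac{ae^{i\delta}-2b}{\sqrt N},\qquad y_r'=\frac{2b(ac-2b)+2jsb'}{N}.\tag{B4}$$

Inserting the first two expressions in (1) gives $V_r$. The normal component of the tangent $(1+y_r',y_r')$ is $\nu=hy_r'-z$. Hence

$$N\sqrt D\,\nu=(ac-2b)(2ab-a^2+2jbc)+2j(1-c^2)(c-ab).$$

Using $2abc-c^2=a^2+2b^2-2$ reduces the right-hand side to $X$.

Applying $d\delta$ to $\sigma\mathbf e+\nu\mathbf n$ gives $\sigma h-\nu j=\sqrt D$, which completes (14). On the ridge $dV=(2\sin x/a)\,\vartheta$, so we also have

$$\tan\psi=\frac{\nu}{\sigma}=\frac{hX}{DN+jX},\qquad V_r'=\frac{2s\sigma}{\sqrt N}.\tag{B5}$$

## Appendix C: Proof of Theorem 2

Here $j=\cos(\pi/8)$. Tabulated numbers are values of the closed-form expressions above, rounded in the safe direction. Monotonicity extends them to whole intervals.

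*Step 1: the range $0\le\delta\le\pi/2$.* At both endpoints $b=\sin(\pi/8)$. The variable $z$ decreases from $z_0$ to $-z_0$, where $z_0=\cos(\pi/8)-\sin(\pi/8)\approx0.5412$. Thus $b\ge\sin(\pi/8)$ and $ab\ge1/2$ throughout. By (B2), every quantity is an explicit function of $z$.

Put $G=a^3-2j$, $P=qG$ and $Q=a^2b$. Then $X=zP-z^2Q$. As functions of $\zeta=z^2$,

$$\frac{dP}{d\zeta}=-\frac32aq+\frac{Gb}{2aq},\qquad \frac{dQ}{d\zeta}=-\Big(b+\frac a2\Big).$$

The product $aq$ increases with $a$, because $b^2+ab<1$. Hence $aq\ge1.207$. Also $Gb\le0.481$, so $dP/d\zeta\le-1.61$. The function $Q$ is convex in $\zeta$, so it lies between its tangent at $0$ and its chord. Therefore

$$0<P\le0.855-1.61\zeta,\qquad 0.98-1.2\zeta\le Q\le0.981-1.11\zeta .$$

On $[0,z_0]$, the derivative of $P-zQ$ with respect to $z$ is at most $-3.22z+2.4z^2-Q<0$, and $P-zQ$ vanishes at $z_0$. For $0\le u\le z_0$ we conclude that

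$$\begin{aligned}
0\le X|_{z=u}&\le0.855u-0.98u^2-1.61u^3+1.2u^4,\\
0\le -X|_{z=-u}&\le0.855u+0.981u^2-1.61u^3-1.11u^4 .
\end{aligned}\tag{C1}$$

The first polynomial is concave, peaks between $0.28$ and $0.29$, and stays below $0.135$. The second increases on $[0,0.5]$ and stays below $0.403$.

The functions $h$ and $D$ increase with $\delta$ on this range. So does $N$, since

$$N'=2s\Big[2c-\frac{aqz}{h\sqrt D}\Big].\tag{C2}$$

The bracket is clearly nonnegative for $z\le0$. For $z\ge0$, use $qz\le1/2$, $2c\ge1+2qz$ and $a/(h\sqrt D)<3.7$. The bracket is then at least $1-1.7qz>0$.

*Step 2: the range $\pi/2\le\delta\le\pi$.* Here $a,b,D$ decrease, while $q,|z|,h$ increase. By (B3),

$$X'=s\Big[\frac{q|z|}{h\sqrt D}\big(3|c|a^2+2b^2+4ab\big)-G\Big].$$

The bracket is positive where $G\le0$. Where $G>0$, we have $a>1.227$ and hence $2b^2+4ab>1.67$. Since $h=q+|z|$, the factor $q|z|/(h\sqrt D)$ increases with $\delta$ and is at least $0.241$. As $G\le0.383<0.241\times1.67$, the bracket is positive there too. So $X$ increases on the whole range.

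For $\delta\ge120^\circ$, the bracket in (C2) is less than $2c+1\le0$, because $\sqrt D>aq$ and $h>|z|$. So $N$ decreases there. Also $X(120^\circ)\approx0.0009$ is positive. Consequently $\nu$, $\psi$ and

$$\epsilon:=\sqrt{\sigma^2+\nu^2}-\sigma=\nu\tan(\psi/2)$$

are positive and increasing on $[120^\circ,180^\circ]$.

*Step 3: the angle.* The first ten rows below use (C1) and the monotonicity of $h$ and $DN$. The last three use Step 2 and the bound $N\ge2D(\delta_2)-a(\delta_1)^2$ on $[\delta_1,\delta_2]$. The final column follows from (B5). Its denominator is $DN+j|X|$ in the first four rows, where $X\ge0$, and is at least $DN-j|X|$ in the others.

| Interval | $\lvert X\rvert\le$ | $h\le$ | $DN\ge$ | $\lvert\tan\psi\rvert\le$ |
|---|---|---|---|---|
| $0.4\le z\le z_0$ | 0.113 | 0.502 | 0.292 | 0.144 |
| $0.32\le z\le0.4$ | 0.135 | 0.572 | 0.402 | 0.147 |
| $0.2\le z\le0.32$ | 0.135 | 0.680 | 0.522 | 0.142 |
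| $0\le z\le0.2$ | 0.135 | 0.872 | 0.800 | 0.128 |
| $-0.18\le z\le0$ | 0.176 | 1.058 | 1.57 | 0.133 |
| $-0.3\le z\le-0.18$ | 0.293 | 1.189 | 2.61 | 0.149 |
| $-0.38\le z\le-0.3$ | 0.356 | 1.279 | 3.39 | 0.149 |
| $-0.44\le z\le-0.38$ | 0.388 | 1.348 | 3.89 | 0.149 |
| $-0.5\le z\le-0.44$ | 0.403 | 1.417 | 4.21 | 0.149 |
| $-z_0\le z\le-0.5$ | 0.403 | 1.466 | 4.46 | 0.145 |
| $90^\circ\le\delta\le95^\circ$ | 0.383 | 1.524 | 4.53 | 0.140 |
| $95^\circ\le\delta\le105^\circ$ | 0.359 | 1.633 | 4.28 | 0.149 |
| $105^\circ\le\delta\le120^\circ$ | 0.259 | 1.774 | 3.44 | 0.144 |

In addition, $\tan\psi(130^\circ)<0.124$. Hence $|\tan\psi|\le0.15$ up to $130^\circ$, which gives

$$\sec\psi\le\lambda_0:=1.0112\qquad(0\le\delta\le130^\circ).\tag{C3}$$

The table and Step 2 also show that $\sigma>0$ everywhere, so $V_r$ increases by (B5). Since $V_r(130^\circ)>5.55$, Eq. (C3) proves the first row of the theorem.

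Near $\delta=0$ we have $X=O(\delta^2)$, while $V_r-2$ is asymptotic to a positive multiple of $\delta^2$. On the allowed part of the ridge, $\sec\psi$ is therefore $1+O((E-2)^2)$. This proves the threshold statement.

*Step 4: reduction to two integrals.* For $\lambda>\lambda_0$, put $\Phi_\lambda=\sigma(\sec\psi-\lambda)$. This function changes sign at most once, from negative to positive, at some $\delta_*$. If it does not change sign, then $f_+\le\lambda f_-$ at once.

Let $W\ge0$ be a weight and let $m\ge0$ be nonincreasing. Then $\int mW\Phi_\lambda\le m(\delta_*)\int W\Phi_\lambda$.

For $E\le6$, take $W=\sqrt{6-V_r}$ and $m=\sqrt{(E-V_r)_+/(6-V_r)}$. For arbitrary $E$, take $W=1$ and $m=\sqrt{(E-V_r)_+}$. It remains to show that

$$\int_0^\pi\sqrt{6-V_r}\;\Phi_{1.02}\,d\delta\le0,\qquad \int_0^\pi\Phi_{1.06}\,d\delta\le0.\tag{C4}$$

*Step 5: the remaining arc.* Up to $130^\circ$ we have $\Phi_{\lambda_0}\le0$. Beyond it, $\sigma\ge\sqrt D/h>0.49$, so $\Phi_{\lambda_0}\le\epsilon-0.005$. The increasing function $\epsilon$ has the following upper bounds $\epsilon_k$ at $\delta=180^\circ-5^\circ k$.

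| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\epsilon_k$ | 0.367 | 0.354 | 0.318 | 0.266 | 0.207 | 0.150 | 0.100 | 0.061 | 0.033 | 0.016 |

Along the ridge $\sigma\,d\delta=j\,dx+b\,d\delta$. Thus

$$\int_0^\pi\Phi_{\lambda_0}\,d\delta\le\frac{\pi}{36}\sum_k(\epsilon_k-0.005)<0.16,\qquad \int_0^\pi\sigma\,d\delta\ge j\pi+\frac\pi2\sin\frac\pi8>3.5 .$$

Since $\lambda_0+0.16/3.5<1.06$, the second inequality in (C4) holds.

For the first, let $\xi=\pi-\delta\le5\pi/18$. On this arc $0\le y\le\xi$ and $\sin y=\rho\sin(\xi-y)$, with $0.078<\rho<1$. Since $\sin u\ge0.877u$ for $0\le u\le5\pi/18$, it follows that $0.064\,\xi\le y\le\xi/2$. Hence

$$6-V_r=2(1+\cos x)+(1-\cos y)\le(\xi-y)^2+\tfrac12y^2\le(0.94\,\xi)^2 .$$

Therefore

$$\int_0^\pi\sqrt{6-V_r}\;\Phi_{\lambda_0}\,d\delta\le0.94\Big(\frac{\pi}{36}\Big)^2\sum_k\big(k+\tfrac12\big)(\epsilon_k-0.005)<0.0393,$$

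where the sum equals $5.487$.

On all of $[0,\pi]$ we have $0\le x\le\min(\pi,\delta+0.767)$ and $\sqrt{6-V_r}\ge2\cos(x/2)$. So

$$\int_0^\pi\sqrt{6-V_r}\;\sigma\,d\delta\ge4j+\sin\frac\pi8\int_0^{\pi/2}2\cos\frac{\delta+0.767}{2}\,d\delta>4.53 .$$

Finally, $\lambda_0+0.0393/4.53<1.02$, which proves (C4). ∎

## Appendix D: Proof of Theorem 3

*A closed geodesic.* The integral curve of $\mathbf e$ through the origin is a graph $y=Y(\delta)$. Its slope $Y'=z/h$ is the integrand of (16), and it increases strictly with $j$.

At $j=1/\sqrt2$ we have $z(0)=0$, so the integral in (16) is negative by (B3). As $j\to1$, $h\to2\sin(\delta/2)$ and the integral tends to $+\infty$. Hence $j_*$ exists and is unique, and the corresponding curve $\Gamma_*$ is closed.

The function $Y$ is odd, and on $[0,\pi]$ it rises and then falls back to zero. Since $j_*^2>1/2$,

$$-Y'\le\frac12+\frac1I\left(\frac12-\sqrt{\frac{2-c^2}{5-4c}}\right).$$

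On the three successive thirds of $[0,\pi]$, the square root is at least $3/4$, $1/2$ and $1/3$. The right-hand side is then at most $3/8$, $1/2$ and $13/24$. Consequently

$$\max|Y|=\int_0^\pi(-Y')_+\,d\delta\le\frac{17\pi}{36}<\frac\pi2,$$

so $\Gamma_*$ may be used in (13) with $A=\pi/2$.

*The mean rate.* Write $\vartheta=a\,d\delta+j_*\,dy$. Its integral equals $\ell$ both on $\Gamma_*$ and on the ridge for $j_*$, because $y$ is periodic on each. On $\Gamma_*$ we also have $\vartheta=dl$. Both outer members of (13) are therefore $4\ell\sqrt{2E}+O(E^{-1/2})$. This proves the first relation in (17).

*Gravity-free motion.* A geodesic that is tangent to $\mathbf e$ once remains tangent to it. So $w$ never changes sign on a gravity-free trajectory. Since $\frac{d}{dt}(y-Y(\delta))=w/h$, the trajectory crosses $\Gamma_*$ in one direction only, at the rate $|\omega_0|/2\pi$. The flux formula at unit speed gives

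$$\langle|\omega_0|\rangle/2\pi=4\ell/\Omega.\tag{D1}$$

The invariant tori of this motion are labelled by the angular momentum $J$, in families with $|J|<1$ or $1<|J|<\sqrt5$. Up to a constant on each family, the advance of $y$ during one period of $\delta$ is

$$\oint\frac{J\sqrt D}{I\sqrt{I-J^2}}\,|d\delta| .$$

This is analytic in $J$ and diverges as $|J|\to1$. The frequency ratio therefore has nonzero derivative except at isolated values of $J$, which is isoenergetic nondegeneracy.

The average $\omega_0$ vanishes on the torus containing $\Gamma_*$. Its modulus tends to $1$ as $|J|\to1$, where the motion lingers near $\delta=0$.

*Individual rates.* Rescaling time by $\sqrt{2E}$ turns gravity into an analytic perturbation of size $O(1/E)$. We use the isoenergetic KAM theorem [13]. On a compact family of isoenergetically nondegenerate tori, it provides nearby quasi-periodic invariant tori with nearby frequencies. Their complement in the energy level has measure tending to zero with the perturbation.

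Let $\omega_E$ be the time average of $\dot\theta_2$ at energy $E$. Exhausting the nondegenerate tori by compact families shows that $\omega_E/\sqrt{2E}\to\omega_0$ in measure. These functions are uniformly bounded, so they also converge in mean.

Every net revolution contains a completed flip, so $r_{\pi/2}-|\omega_E|/2\pi\ge0$. By (D1) and the first relation in (17), the mean of this nonnegative quantity is $o(\sqrt E)$. The second relation follows. ∎
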